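\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}

\title{A short solution of the Ueda foliation problem\\ for complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stolovitch and Wu showed that an embedded complex torus whose normal bundle is unitary flat and Diophantine is a leaf of a holomorphic foliation of some neighborhood. We give a short, self-contained proof. The leaves are obtained from one semilinear $\db$-equation on the torus, which we solve by Fourier series.
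\end{abstract}

\section{Introduction}
Let $C$ be a compact complex submanifold, of dimension $n$, of a complex manifold $M$ of dimension $n+d$, and suppose that its normal bundle $N_C$ is unitary flat. The flat sections of $N_C$ foliate its total space, and the zero section is a leaf. Ueda's problem asks whether $C$ is likewise a leaf of a holomorphic foliation of a neighborhood in $M$. For curves of infinite type in surfaces, Ueda \cite{Ued} answered it under a Diophantine condition. Extensions to higher codimension are due to Koike \cite{Koi} and to Gong and Stolovitch \cite{GS21}. A stronger property is that a neighborhood of $C$ be biholomorphic to a neighborhood of the zero section of $N_C$. Under small divisor conditions, it was established by Arnol'd \cite{Arn} for elliptic curves, by Il'yashenko and Pyartli \cite{IP} for products of elliptic curves, and by Gong and Stolovitch \cite{GS} for all complex tori. The foliation problem for tori was treated by Stolovitch and Wu \cite{SW}; see \cite{SW25,Wu} for later developments.

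We shall prove the following statement.

\begin{thm}\label{main}
Let $C\subset M$ be a holomorphically embedded complex torus such that $TM|_C=TC\oplus N_C$. Suppose that $N_C$ is unitary flat and vertically Diophantine (Definition \ref{dioph}). Then a neighborhood of the zero section of $N_C$ is biholomorphic to a neighborhood of $C$ in $M$, by a map which is the identity on $C$. In particular, $C$ is a compact leaf of a non-singular holomorphic foliation of a neighborhood of $C$ in $M$.
\end{thm}

This contains \cite[Theorem 1.1]{SW}, where the foliation is obtained under the more restrictive \emph{strongly} Diophantine condition. Our contribution is the proof. The statement itself could also be deduced from the main theorem of \cite{GS} (Remark \ref{horiz}), which we do not use.

The earlier proofs known to us conjugate transition functions or deck transformations, and have to control the domains on which these are defined. This is done by nested coverings and cocycle estimates in \cite{Ued,Koi,GS21}, by a Newton scheme in \cite{GS}, and by Hartogs extension to convex hulls, with $2n+1$ coupled majorants, in \cite{SW}. The last two also rest on Siu's Stein neighborhood theorem. We avoid all of this by centering a holomorphic chart of $M$ at each point of $C$, and letting it depend only \emph{smoothly} on that point. In these charts, a map $\C^n\to M$ close to the projection onto $C$ is holomorphic as soon as
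\[
\db u=b(z,u),\qquad\text{where } b(z,u)=O(|u|^2).
\]
The right-hand side contains no derivative of $u$ and no composition in $z$. All estimates therefore take place on the whole torus, in one fixed norm, and they lead directly to Siegel's recursion.

The ingredients have well-known precedents. Smooth families of holomorphic charts appear in Kapranov \cite{Kap} and Demailly \cite{Dem}, and solving a nonlinear $\db$-equation by power series goes back to Kodaira, Nirenberg and Spencer \cite{KNS}. Lemma \ref{cohom} is an elementary torus analogue of the $\db$-version of Ueda's lemma by Hashimoto and Koike \cite{HK}. Lemma \ref{siegel} is the counting argument of Siegel \cite{Sie} and Brjuno \cite{Brj} (see also \cite{Pos}), written with trees as in \cite{CF}. We prove everything that we use.

Section 2 fixes the notation and contains four lemmas. The theorem is deduced from them in Section 3.

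\section{Setting}
The letter $K$ stands for positive constants which depend only on the fixed data. We write $\D_r=\{\zeta\in\C:|\zeta|<r\}$, $\db_k=\partial/\partial\bar z_k$ and $\xi\cdot z=\sum_k\xi_kz_k$.

Let $C=\C^n/\Lambda$, where $\Lambda$ has a basis $e_1,\dots,e_{2n}$ whose first $n$ vectors are the standard basis of $\C^n$. Denote by $[z]\in C$ the class of $z$. The monodromy matrices of $N_C$ are unitary and commute, so they can be diagonalized simultaneously. Multiplying each fiber coordinate by the exponential of a linear form in $z$ removes the monodromy along $e_1,\dots,e_n$. Thus $N_C$ is the quotient of $\C^n\times\C^d$ by
\begin{equation}\label{deck}
(z,v)\mapsto(z+e_l,v),\qquad (z,v)\mapsto(z+e_{n+l},M_lv),\qquad 1\le l\le n,
\end{equation}
with $M_l=\diag(\mu_{l,1},\dots,\mu_{l,d})$. We fix any such presentation; the $M_l$ need not be unitary. For $P\in\Z^n$ and $Q\in\N^d$, put $\lambda_l^P=e^{2\pi iP\cdot e_{n+l}}$ and $\mu_l^Q=\prod_j\mu_{l,j}^{q_j}$.

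\begin{defn}[\cite{SW}]\label{dioph}
We call $N_C$ \emph{vertically Diophantine} if there are $D,\tau>0$ such that
\begin{equation}\label{dv}
\max_{1\le l\le n}|\lambda_l^P\mu_l^Q-\mu_{l,j}|>\frac{D}{(|P|+|Q|)^\tau}
\end{equation}
whenever $P\in\Z^n$, $Q\in\N^d$, $|Q|\ge2$ and $1\le j\le d$. The \emph{strongly} Diophantine condition is the same with $\min$ in place of $\max$.
\end{defn}

The hypotheses of Theorem \ref{main} are in force from now on. We first express \eqref{dv} in terms of frequencies. For $\xi,z\in\C^n$, set
\begin{equation}\label{chi}
\chi_\xi(z):=e^{2\pi i\,\Re(\xi\cdot\bar z)}=e^{2\pi\,\xi\cdot\Im z}\;e^{2\pi i\,(\Re\xi)\cdot z}.
\end{equation}
Let $\Lambda^*=\{\xi:\chi_\xi=1\text{ on }\Lambda\}$ be the dual lattice. The function $\delta(\xi):=\dist(\xi,\Lambda^*)$ is bounded, even and subadditive.

\begin{lemma}\label{freq}
There are $\alpha_1,\dots,\alpha_d\in\C^n$ such that $N_C$ is the quotient of $\C^n\times\C^d$ by
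\[
(z,v)\mapsto(z+\gamma,\rho(\gamma)v),\qquad \rho(\gamma)=\diag(\chi_{\alpha_1}(\gamma),\dots,\chi_{\alpha_d}(\gamma)),\quad\gamma\in\Lambda.
\]
Moreover, writing $Q\alpha=\sum_jq_j\alpha_j$, we have for some $c\in\,]0,1]$
\begin{align}
\delta(Q\alpha-\alpha_j)&\ge c|Q|^{-\tau}\qquad(|Q|\ge2,\ 1\le j\le d),\label{d1}\\
\delta(Q\alpha)&\ge c|Q|^{-\tau}\qquad(|Q|\ge1).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
The vectors $y_l=\Im e_{n+l}$ form a basis of $\R^n$, so we can choose $\alpha_j\in\C^n$ with $e^{2\pi\alpha_j\cdot y_l}=\mu_{l,j}$ for all $l$. In \eqref{deck}, an element $\gamma\in\Lambda$ then multiplies $v_j$ by $e^{2\pi\alpha_j\cdot\Im\gamma}$. By \eqref{chi}, it multiplies the new holomorphic fiber coordinate $e^{2\pi i(\Re\alpha_j)\cdot z}v_j$ by $\chi_{\alpha_j}(\gamma)$.

Write $Q\alpha-\alpha_j=\kappa+\xi$, with $\kappa\in\Lambda^*$ and $|\xi|=\delta(Q\alpha-\alpha_j)$. Since $\chi_\kappa(e_k)=1$ for $k\le n$, the vector $P=\Re\kappa$ lies in $\Z^n$. Since $\chi_\kappa(e_{n+l})=1$, formula \eqref{chi} gives $e^{2\pi\kappa\cdot y_l}=\lambda_l^{-P}$. Hence
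\[
\lambda_l^P\mu_l^Q-\mu_{l,j}=\mu_{l,j}\,(e^{2\pi\xi\cdot y_l}-1).
\]
As $\xi$ is bounded, we have $|P|\le K|Q|$, and the right-hand side has modulus at most $K|\xi|$. So \eqref{dv} implies \eqref{d1}. For \eqref{d2}, apply \eqref{d1} to $Q+(1,0,\dots,0)$ with $j=1$, and decrease $c$.
\end{proof}

With the convention $\alpha_0=0$, our small divisors are
\[
\varepsilon_Q:=\min_{0\le j\le d}\delta(Q\alpha-\alpha_j)>0,\qquad |Q|\ge2.
\]

\begin{remark}\label{horiz}
The shift of $Q$ used for \eqref{d2} explains why a vertical hypothesis gives a full linearization. The horizontal divisor $\lambda_l^P\mu_l^Q-\lambda_{l,k}$ of \cite[Definition 4.5]{GS} equals $\lambda_{l,k}\mu_{l,1}^{-1}(\lambda_l^{P'}\mu_l^{Q'}-\mu_{l,1})$, where $\lambda_{l,k}=\lambda_l^{e_k}$, $P'=P-e_k$ and $Q'=Q+(1,0,\dots,0)$. Thus \eqref{dv} implies the Diophantine condition of \cite{GS}.
\end{remark}

We say that a smooth function $g:\C^n\to\C$ has \emph{type} $\beta\in\C^n$ if $g(z+\gamma)=\chi_\beta(\gamma)g(z)$ for all $\gamma\in\Lambda$. Then $g/\chi_\beta$ is periodic, so $g=\sum_{\xi\in\beta+\Lambda^*}\hat g(\xi)\chi_\xi$ with rapidly decreasing coefficients. We set
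\[
\|g\|:=\sum_\xi(1+|\xi|)\,|\hat g(\xi)|.
\]
For a vector of such functions, we take the largest norm of a component. Types add under multiplication, and $\|fg\|\le\|f\|\,\|g\|$. We have $|g|\le\|g\|$, and the first derivatives of $g$ are bounded by $2\pi\|g\|$. Conversely, if $\Delta$ is the Laplacian of $\C^n$, then
\begin{equation}\label{sob}
\|g\|\le K\sup|(1-\Delta)^{n+1}g|,\qquad\text{with $K$ independent of $\beta$.}
\end{equation}
Indeed, this supremum bounds $(1+4\pi^2|\xi|^2)^{n+1}|\hat g(\xi)|$, and $\sum_{\xi\in\beta+\Lambda^*}(1+|\xi|)^{-2n-1}$ is bounded uniformly in $\beta$.

\begin{lemma}\label{cohom}
Let $f_1,\dots,f_n$ have type $\beta\notin\Lambda^*$, and suppose that $\db_lf_k=\db_kf_l$ for all $k,l$. Then there is $g$ of type $\beta$ such that $\db_kg=f_k$ for all $k$, and $\|g\|\le\delta(\beta)^{-1}\sum_k\|f_k\|$.
\end{lemma}

\begin{proof}
Since $\db_k\chi_\xi=\pi i\xi_k\chi_\xi$, the hypothesis reads $\xi_l\hat f_k(\xi)=\xi_k\hat f_l(\xi)$. Take
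\[
\hat g(\xi)=\frac{1}{\pi i|\xi|^2}\sum_k\bar\xi_k\hat f_k(\xi),
\]
and note that $|\xi|\ge\delta(\beta)$ on $\beta+\Lambda^*$.
\end{proof}

We now construct the charts. By the splitting and Lemma \ref{freq}, the holomorphic bundle $TM|_C$ is the quotient of $\C^n\times\C^{n+d}$ by
\[
(z,u)\mapsto(z+\gamma,\sigma(\gamma)u),\qquad\sigma(\gamma):=\diag(I_n,\rho(\gamma)).
\]
For each $z$, this identifies $T_{[z]}M$ with $\C^{n+d}$.

\begin{lemma}\label{charts}
For some $r>0$, there are smooth maps $E:\C^n\times\D_r^{n+d}\to M$ and $b_1,\dots,b_n:\C^n\times\D_r^{n+d}\to\C^{n+d}$, holomorphic in the second variable $u$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $E(z+\gamma,\sigma(\gamma)u)=E(z,u)$ and $b_k(z+\gamma,\sigma(\gamma)u)=\sigma(\gamma)b_k(z,u)$ for $\gamma\in\Lambda$.
\item $E(z,0)=[z]$, $D_uE(z,0)=\mathrm{Id}$ and $b_k(z,u)=O(|u|^2)$.
\item $\db_lb_k+(D_ub_k)\,b_l=\db_kb_l+(D_ub_l)\,b_k$ for all $k,l$.
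\item If $u:\C^n\to\D_r^{n+d}$ is of class $C^1$ and satisfies
\begin{equation}\label{eq}
\db_ku=b_k(z,u),\qquad k=1,\dots,n,
\end{equation}
then $z\mapsto E(z,u(z))$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $C$ by finitely many holomorphic charts $\varphi_\nu:V_\nu\to\C^{n+d}$ of $M$, and let $(\theta_\nu)$ be a smooth partition of unity on $C$ subordinate to the sets $V_\nu\cap C$. For $p\in C$ and $x\in M$ near $p$, put
\[
F(p,x)=\sum_\nu\theta_\nu(p)F_\nu(p,x),\qquad
F_\nu(p,x)=(D\varphi_\nu(p))^{-1}\big(\varphi_\nu(x)-\varphi_\nu(p)\big)\in T_pM.
\]
Each $F_\nu$ is holomorphic in $(p,x)$, with $F_\nu(p,p)=0$ and $D_xF_\nu(p,p)=\mathrm{Id}$. So $F$ is smooth, holomorphic in $x$, and satisfies the same two identities. We view it as a $\C^{n+d}$-valued function $F(z,x)$, with $p=[z]$. Then $F(z+\gamma,x)=\sigma(\gamma)F(z,x)$.

By the inverse function theorem and the compactness of $C$, the map $F(z,\cdot)$ has an inverse $E(z,\cdot)$ on a polydisc $\D_r^{n+d}$ independent of $z$. It is smooth in $(z,u)$, holomorphic in $u$, and sends $0$ to $[z]$. Define $b_k(z,u)=(\db_kF)(z,E(z,u))$, so that
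\begin{equation}\label{defb}
\db_kF(z,x)=b_k(z,F(z,x))
\end{equation}
on the open set of pairs $(z,x)=(z,E(z,u))$. Property (a) and the first two assertions of (b) are clear. Next, $\db_kF=\sum_\nu(\db_k\theta_\nu)F_\nu$. The $F_\nu(z,\cdot)$ all have the same $1$-jet at $[z]$, and $\sum_\nu\db_k\theta_\nu=0$. Hence $b_k=O(|u|^2)$.

Applying $\db_l$ to \eqref{defb} shows that the left-hand side of (c) is $\db_l\db_kF$, which is symmetric in $k,l$. Finally, let $x(z)=E(z,u(z))$. Differentiating $F(z,x(z))=u(z)$ gives
\[
b_k(z,u)+(D_xF)\,\db_kx=\db_ku.
\]
Since $D_xF$ is invertible, (d) follows.
\end{proof}

The last lemma deals with the accumulation of small divisors.

\begin{lemma}\label{siegel}
Let $R\ge1$. Let $a_Q\ge0$, for $Q\in\N^d\setminus\{0\}$, satisfy $a_Q\le1$ when $|Q|=1$ and
\begin{equation}\label{rec}
a_Q\le\frac1{\varepsilon_Q}\sum_{t\ge2}R^t\sum_{\substack{Q_1+\dots+Q_t=Q\\ Q_1,\dots,Q_t\neq0}}a_{Q_1}\cdots a_{Q_t}\qquad\text{when }|Q|\ge2.
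\end{equation}
Then there is $K$ such that $\sum_{|Q|=m}a_Q\le K^m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Consider the planar rooted trees with $m$ leaves in which each leaf is labelled by a unit vector of $\N^d$, and each other vertex, called a \emph{node}, has at least two children. For a node $x$, let $Q_x$ be the sum of the labels of the leaves below $x$. Thus $|Q_x|$ is the number of these leaves. Iterating \eqref{rec} gives
\[
\sum_{|Q|=m}a_Q\le\sum_{\text{trees}}R^{\#\text{edges}}\prod_{\text{nodes }x}\varepsilon_{Q_x}^{-1}.
\]
Such a tree has fewer than $m$ nodes and fewer than $2m$ edges. Walking around it encodes its shape by a word of fewer than $4m$ letters ``up'' and ``down'', so there are at most $(16d)^m$ trees. It is therefore enough to bound the product by $K^m$ for each tree.

Fix a real number $N>0$ and an index $j\in\{0,\dots,d\}$. Call a node $x$ \emph{small} if $\delta(Q_x\alpha-\alpha_j)<\frac c2N^{-\tau}$. By \eqref{d1} and \eqref{d2}, a small node has $|Q_x|>N$. If $y$ is a small node strictly below a small node $x$, then $Q_x-Q_y\in\N^d\setminus\{0\}$ and $\delta((Q_x-Q_y)\alpha)<cN^{-\tau}$. So \eqref{d2} gives $|Q_x|-|Q_y|>N$.

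We claim that there are at most $2|Q_x|/N-1$ small nodes at or below a small node $x$. Let $y_1,\dots,y_t$ be the topmost small nodes strictly below $x$. By induction, the number in question is at most
\[
1-t+\frac2N\big(|Q_{y_1}|+\dots+|Q_{y_t}|\big).
\]
The claim follows from $|Q_x|>N$ if $t=0$, from $|Q_{y_1}|<|Q_x|-N$ if $t=1$, and from $\sum_i|Q_{y_i}|\le|Q_x|$ if $t\ge2$.

Summing over the topmost small nodes of the tree, and then over $j$, we find that at most $2(d+1)m/N$ nodes satisfy $\varepsilon_{Q_x}<\frac c2N^{-\tau}$. For $N=3(d+1)m/s$, this number is less than $s$. Hence the $s$-th largest of the factors $\varepsilon_{Q_x}^{-1}$ is at most $K_0(m/s)^\tau$, where $K_0=\frac2c(3d+3)^\tau\ge1$. Consequently
\[
\prod_{\text{nodes }x}\varepsilon_{Q_x}^{-1}\le\prod_{s=1}^mK_0\Big(\frac ms\Big)^\tau=K_0^m\Big(\frac{m^m}{m!}\Big)^\tau\le(K_0e^\tau)^m.\qedhere
\]
\end{proof}

\begin{remark}
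In the arXiv text of \cite{SW}, the corresponding step is a geometric bound asserted for a sequence $\eta_m$. As we read it, the recursion defining that sequence forces $\eta_m\ge \mathrm{const}\cdot2^{m\tau}\eta_{m-1}$, so we could not use this step in place of Lemma \ref{siegel}.
\end{remark}

\section{Proof of the main result}
We look for the biholomorphism in the form $\Psi(z,v)=E(z,u(z,v))$, where
\begin{equation}\label{ansatz}
u(z,v)=\sum_{|Q|\ge1}u_Q(z)v^Q=(0,v)+O(|v|^2)
\end{equation}
solves \eqref{eq} and is \emph{equivariant}, that is,
\[
u(z+\gamma,\rho(\gamma)v)=\sigma(\gamma)u(z,v),\qquad\gamma\in\Lambda.
\]
Equivariance means that the first $n$ components of $u_Q$ have type $-Q\alpha$ and that its $(n+j)$-th component has type $\alpha_j-Q\alpha$. We denote by $[\,\cdot\,]_Q$ the coefficient of $v^Q$ in a power series.

\begin{prop}\label{formal}
Equation \eqref{eq} has an equivariant formal solution \eqref{ansatz}, with smooth coefficients, such that
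\begin{equation}\label{est}
\|u_Q\|\le\frac1{\varepsilon_Q}\sum_{k=1}^n\big\|[b_k(z,u)]_Q\big\|,\qquad|Q|\ge2.
\end{equation}
\end{prop}

\begin{proof}
Let $m\ge2$. Suppose that $w$ is an equivariant polynomial in $v$, of degree less than $m$ and of the form \eqref{ansatz}, such that
\[
f_k:=b_k(z,w)-\db_kw=O(|v|^m),\qquad k=1,\dots,n.
\]
For $m=2$ we take $w=(0,v)$. By Lemma \ref{charts}(a), the $f_k$ are equivariant. Using the chain rule, $\db_lw=b_l(z,w)-f_l$ and Lemma \ref{charts}(c), we get
\[
\db_lf_k-\db_kf_l=D_ub_l(z,w)\,f_k-D_ub_k(z,w)\,f_l=O(|v|^{m+1}),
\]
because $D_ub_k(z,0)=0$. So, for $|Q|=m$, Lemma \ref{cohom} applies to each component of the coefficients $[f_k]_Q=[b_k(z,w)]_Q$. It provides $u_Q$, with components of the required types, such that
\[
\db_ku_Q=[b_k(z,w)]_Q,\qquad\|u_Q\|\le\varepsilon_Q^{-1}\sum_k\|[b_k(z,w)]_Q\|.
\]
Since $b_k=O(|u|^2)$, adding terms of degree at least $m$ to $w$ changes $b_k(z,w)$ only by $O(|v|^{m+1})$. Hence $w+\sum_{|Q|=m}u_Qv^Q$ satisfies the induction hypothesis for $m+1$, and the resulting series $u$ satisfies \eqref{est}.
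\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Expand $b_k(z,u)=\sum_{|A|\ge2}b_{k,A}(z)u^A$, with $A\in\N^{n+d}$. By Lemma \ref{charts}(a), each component of $b_{k,A}$ has a type. The map $(1-\Delta_z)^{n+1}b_k$ is holomorphic in $u$. It is bounded on $\C^n\times\D_{r/2}^{n+d}$, because it also satisfies (a) and $\sigma$ is diagonal and unitary. Cauchy's inequalities in $u$ and \eqref{sob} thus give $\|b_{k,A}\|\le R_0^{|A|}$ for some $R_0\ge1$.

Let $u$ be the series of Proposition \ref{formal}. There are at most $(n+d)^t$ multi-indices $A$ with $|A|=t$, and the norm is submultiplicative. Therefore \eqref{est} shows that $a_Q=\|u_Q\|$ satisfies \eqref{rec} with $R=n(n+d)R_0$. Also $a_Q=1$ when $|Q|=1$. By Lemma \ref{siegel}, there is $r_1>0$ such that
\[
\sum_Q\|u_Q\|\,r_1^{|Q|}<r.
\]
So \eqref{ansatz} and its first derivatives in $z$ converge uniformly on $\C^n\times\D_{r_1}^d$. The sum $u$ is of class $C^1$, holomorphic in $v$, and takes its values in $\D_r^{n+d}$. It solves \eqref{eq}, since for fixed $z$ both sides are holomorphic in $v$ and have the same Taylor series.

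The continuous map $\Psi(z,v)=E(z,u(z,v))$ is holomorphic in $v$, and also in $z$ by Lemma \ref{charts}(d). Hence it is holomorphic. By equivariance and Lemma \ref{charts}(a),
\[
\Psi(z+\gamma,\rho(\gamma)v)=\Psi(z,v),
\]
so $\Psi$ descends to a neighborhood of the zero section of $N_C$. By Lemma \ref{charts}(b), $\Psi(z,0)=[z]$, and $D_v\Psi(z,0)$ maps $\C^d$ onto the summand $N_C$ of $TM|_C$. Thus $\Psi$ is the identity on the compact zero section and is a local biholomorphism along it. It is therefore a biholomorphism from a smaller neighborhood onto a neighborhood of $C$ in $M$.

Finally, the foliation of $\C^n\times\C^d$ by the sets $\{v=\text{constant}\}$ is invariant under $\Lambda$. It defines a non-singular holomorphic foliation of $N_C$ with the zero section as a leaf. Its image under $\Psi$ is the required foliation.
\end{proof}

\begin{remark}
The splitting hypothesis in Theorem \ref{main} is automatic (compare \cite[Section 3]{Wu}). The obstruction lies in $H^1(C,TC\otimes N_C^*)$, and is represented by $\db$-closed $(0,1)$-forms whose coefficients have the types $-\alpha_j$. These forms are exact by Lemma \ref{cohom}, since $\alpha_j\notin\Lambda^*$ by \eqref{d2}. Neither Lemma \ref{freq} nor Lemma \ref{cohom} uses the splitting.
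\end{remark}

\end{document}
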